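\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Coh}{Coh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Purity and Tannaka Duality for Geometric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A map $S \rightarrow X$ between algebraic stacks of finite type over $\C$ has an underlying holomorphic map. One would like to know when the resulting functor
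$$\phi: \Hom_{\C}(S,X) \rightarrow \Hom(S^{\an},X^{\an})$$
can be inverted. Serre's GAGA theorem \cite{Serre} settles this for projective schemes. Lurie \cite{Lurie} treated all targets which are {\it geometric}, meaning quasi-compact with affine diagonal:

\begin{theorem}[Lurie]\label{gaga}
The functor $\phi$ is an equivalence whenever $S$ is a proper Deligne--Mumford stack over $\C$ and $X$ is a geometric stack of finite type over $\C$.
\end{theorem}

He derived this from the main result of \cite{Lurie}, restated below as Theorem \ref{main}. That theorem identifies maps from a suitable ringed topos $S$ to a geometric stack $X$ with ``tame'' tensor functors $F$ from quasi-coherent sheaves on $X$ to $\calO_S$-modules. Our purpose is to give a simpler proof of it in its original generality: $X$ need not be Noetherian, and $S$ need not have any points. No result of \cite{Lurie} is assumed.

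We keep Lurie's plan, which is to take the algebra $P$ of functions on an atlas of $X$ and to find, locally on $S$, a homomorphism $F(P) \rightarrow \calO_S$. If $S$ is a scheme and $F(P)$ is quasi-coherent, ordinary faithfully flat descent of smoothness provides one. The difficulty lies in the general case, which is the one used for Theorem \ref{gaga}. The five lemmas of \cite[\S 8]{Lurie} handle it by descending the projectivity of the sheaf of differentials, constructing Jacobian charts, and descending idempotents. We use instead that a finitely presented algebra is smooth exactly when {\it one element of one module vanishes}. The vanishing of an element descends along any pure (universally injective) map, by definition, and on any topos. The formal steps also shrink. Fullness and faithfulness both follow from a single injectivity statement, and the final identification of $F$ with a pullback is a base change of the projection formula. The proof is complete at the end of \S\ref{secsurj}, and Theorem \ref{gaga} is deduced in \S\ref{secgaga}.

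The argument uses tameness only to know that $F(P)$ is pure. In \S\ref{sectame}, on which nothing else depends, we check in about a page that $F(P)$ is always pure. Tameness can therefore be dropped from the theorem. For algebraic $S$ this is a result of Stefanich \cite{Stefanich}, who also allows fpqc atlases, and who deduces it from an affineness theorem for sheaves of categories. It was known earlier for scheme targets \cite{BC} and for targets with the resolution property \cite{Schappi}; see also \cite{HR} for Noetherian stacks and \cite{BHL} for derived versions. All of these have an algebraic source. The analytic results of \cite{HP} and \cite{Wang} place further hypotheses on the target. The only earlier proof of the full Theorem \ref{main} known to us is Lurie's.

Several of our ingredients come from elsewhere. The formal arguments of \S\ref{secff} and \S\ref{secsurj} are instances of Brandenburg's universal property of module categories \cite[Proposition 5.3.1]{Brandenburg}. Descent along pure ring maps goes back to Olivier \cite{Olivier}, and Kern \cite{Kern} has shown that smoothness descends along them, by an argument on fibers. Lemma \ref{linear} is the usual infinitesimal criterion written in coordinates. Lemma \ref{coend} is a form of the coend formula of Tannakian theory \cite{Deligne}, and can be seen as a concrete substitute for the tensor product formulas of \cite{Stefanich}. The Gabriel--Popescu theorem, on which it rests, appears in a related role in Tonini's work \cite{Tonini}.

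\section{Notation}

Rings and algebras are commutative, except for the ring $\Lambda$ of \S\ref{sectame}. A {\it tensor functor} is a symmetric monoidal functor, and isomorphisms between tensor functors are monoidal. As in \cite{Lurie}, a functor is {\it continuous} if it preserves small colimits. If a ring $A$ acts on an object $L$ of a cocomplete abelian category and $H$ is an $A$-module, the object $L \otimes_A H$ is defined using a presentation of $H$. Continuous functors commute with this construction.

For a ringed Grothendieck topos $(S,\calO_S)$, we write $\Mod_{\calO_S}$ for the category of modules and $R$ for $\Gamma(S,\calO_S)$. To {\it localize} is to replace $S$ by each $S_{/E}$, where $E$ runs through a covering of the final object. Rings of global sections then change, and modules and algebras already defined over them are replaced by their base changes. Tensor products and direct sums of sheaves are sheafifications of the corresponding presheaves. Thus {\it finitely many sections of such a sheaf, and finitely many equations between them, come from the presheaf after localizing}.

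Throughout, $X$ is a geometric Artin stack and $\QC_X$ is its category of quasi-coherent sheaves. We fix a smooth surjection $p: U = \Spec A \rightarrow X$, which is necessarily affine, and put
$$P = p_{\ast}\calO_U, \qquad M(U) = \Gamma(U,p^{\ast}M), \qquad B = P(U).$$
So $\Spec B = U \times_X U$, and $B$ is smooth and faithfully flat over $A$. The functors $p^{\ast}$ and $p_{\ast}$ are exact, faithful and continuous. Since $p$ is affine, $\Gamma(X,-)$ is a tensor equivalence from $P$-modules in $\QC_X$ to $A$-modules, and for every $P$-module $L$ we have the projection formula
\begin{equation}\label{proj}
L \otimes M \simeq L \otimes_A M(U).
\end{equation}
For $L = P$, this is an isomorphism of tensor functors from $\QC_X$ to $P$-modules.

\section{Maps and Tensor Functors}\label{secmaps}

We recall the definitions of \cite{Lurie}. The ringed topos $(S,\calO_S)$ is {\it local for the \'etale topology} if, for each $E \in S$ and each finite family of \'etale $\calO_S(E)$-algebras $R_i$ with faithfully flat product, there is a covering $\{E_i \rightarrow E\}$ with $\calO_S(E)$-algebra maps $R_i \rightarrow \calO_S(E_i)$. This condition passes to each $S_{/E}$.

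The groupoid $\Hom(S,X)$ consists of the global sections of the stack associated to $E \mapsto X(\calO_S(E))$. Isomorphisms between two objects of $X(R)$ are represented by an affine $R$-scheme, so they already form a sheaf on $S$. Hence $X(R) \rightarrow \Hom(S,X)$ is fully faithful. Each $f \in \Hom(S,X)$ gives a continuous tensor functor $f^{\ast}: \QC_X \rightarrow \Mod_{\calO_S}$. Locally $f$ lies in $X(R)$, and $f^{\ast}$ is pullback to $\Spec R$ followed by $\calO_S \otimes_R -$. In particular, a point $u \in U(R)$, that is, a homomorphism $u: A \rightarrow R$, gives
$$(pu)^{\ast}M = \calO_S \otimes_A M(U).$$

\begin{lemma}\label{hensel}
Let $(S,\calO_S)$ be local for the \'etale topology. After localizing, any smooth, faithfully flat $R$-algebra admits an $R$-algebra map to $R$. Consequently every $f \in \Hom(S,X)$ is locally isomorphic to some $pu$.
\end{lemma}

\begin{proof}
A smooth surjection onto $\Spec R$ acquires a section over some \'etale, faithfully flat $R$-algebra \cite[17.16.3]{EGA}, and that algebra maps to $R$ after localizing. For the second claim, we may assume $f \in X(R)$ and apply the first to $\Spec R \times_X U$.
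\end{proof}

An object $M$ of $\QC_X$ or $\Mod_{\calO_S}$ is {\it flat} if $M \otimes -$ is exact. A continuous tensor functor is {\it tame} if it preserves flat objects, and preserves short exact sequences whose last term is flat. Let $\Hom_{\otimes}(\QC_X,\Mod_{\calO_S})$ be the groupoid of tame continuous tensor functors. We will need just one consequence of tameness.

\begin{definition}
An $\calO_S$-algebra $\calA$ is {\it pure} if $\calN \rightarrow \calA \otimes \calN$ is a monomorphism for every module $\calN$, on $S$ or on any $S_{/E}$.
\end{definition}

If $\calA$ is pure and $\calA \otimes h$ is a monomorphism, then clearly so is $h$. The same holds for epimorphisms, because the cokernel of $h$ embeds in that of $\calA \otimes h$.

\begin{lemma}\label{tame}
Let $(S,\calO_S)$ be local for the \'etale topology. Every pullback $f^{\ast}$ is tame. If $F: \QC_X \rightarrow \Mod_{\calO_S}$ is tame, then $F(P)$ is pure.
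\end{lemma}

\begin{proof}
A sheaf $M \in \QC_X$ is flat if and only if the $A$-module $M(U)$ is flat. Indeed, ``if'' holds because $p^{\ast}$ is exact and faithful, and ``only if'' follows from (\ref{proj}). The first claim is now clear from the local formula $f^{\ast}M = \calO_S \otimes_A M(U)$.

The flat map $A \rightarrow B$ is split by the diagonal of $U$, so $\calO_X \rightarrow P$ is a monomorphism with flat cokernel. If $F$ is tame, the same is true of $\calO_S \rightarrow F(P)$, hence of its restriction to any $S_{/E}$. Such a monomorphism survives every tensor product, by the vanishing of $\mathrm{Tor}_1$.
\end{proof}

Here is the duality theorem, which is \cite[Theorem 5.11]{Lurie}.

\begin{theorem}[Lurie]\label{main}
For every geometric stack $X$ and every ringed topos $(S,\calO_S)$ which is local for the \'etale topology, the functor
$$T: \Hom(S,X) \rightarrow \Hom_{\otimes}(\QC_X,\Mod_{\calO_S}), \qquad f \mapsto f^{\ast},$$
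is an equivalence.
\end{theorem}

\section{The Proof that $T$ is Fully Faithful}\label{secff}

Let $\eta$ and $\epsilon$ be the unit and counit of the adjunction between $p^{\ast}$ and $p_{\ast}$, and let $F: \QC_X \rightarrow \Mod_{\calO_S}$ be a continuous tensor functor. To a point $u \in U(R)$ and an isomorphism $\beta: F \simeq u^{\ast}p^{\ast}$ we attach the algebra map
$$\sigma(u,\beta) = u^{\ast}\epsilon_{\calO_U} \circ \beta_P : F(P) \rightarrow \calO_S.$$

\begin{lemma}\label{inj}
The pair $(u,\beta)$ is determined by $\sigma(u,\beta)$.
\end{lemma}

\begin{proof}
Regard $a \in A$ as a map $\calO_X \rightarrow P$. Then $\epsilon_{\calO_U} \circ p^{\ast}a$ is multiplication by $a$ on $\calO_U$. Since $\beta$ is natural and respects units, $\sigma(u,\beta) \circ F(a) = u(a)$. This determines $u$.

For $N \in \QC_U$, put $\gamma_N = u^{\ast}\epsilon_N \circ \beta_{p_{\ast}N}: F(p_{\ast}N) \rightarrow u^{\ast}N$. The functor $Fp_{\ast}$ is continuous and $N$ is a quotient of a free module, so the natural transformation $\gamma$ is determined by $\gamma_{\calO_U} = \sigma(u,\beta)$. Finally, the triangle identity gives $\beta_M = \gamma_{p^{\ast}M} \circ F(\eta_M)$.
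\end{proof}

We must show that $\Isom(f,g) \rightarrow \Isom(f^{\ast},g^{\ast})$ is bijective for $f,g \in \Hom(S,X)$. Both sides are sections of sheaves on $S$, so by Lemma \ref{hensel} we may assume that $f \in X(R)$ and that $g$ has the form $pu$. Letting $u$ vary over $U(R)$, consider the maps
$$\{(u,\ \alpha: f \simeq pu)\} \xrightarrow{\ T\ } \{(u,\ \beta: f^{\ast} \simeq u^{\ast}p^{\ast})\} \xrightarrow{\ \sigma\ } \Hom_{\calO_S\text{-alg}}(f^{\ast}P,\calO_S).$$
Write $\Spec R \times_X U = \Spec C$. The left-hand set is the set of sections of $\Spec C \rightarrow \Spec R$. Since $f^{\ast}P = \calO_S \otimes_R C$, the right-hand set is $\Hom_{R\text{-alg}}(C,R)$. The composite takes a section to the corresponding ring map, so it is bijective. As $\sigma$ is injective, the first map is bijective. Its fiber over $u$ is the map we had to consider.

\section{Interlude on Pure Algebras}

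In this section $(S,\calO_S)$ is any ringed topos. We abbreviate $t_1,\ldots,t_n$ to $t$.

\begin{lemma}\label{linear}
Let $C$ be a finitely presented algebra over a ring $R$. There are an $R$-module $Q$ and an element $\omega \in Q$ such that, for every $R$-algebra $R'$, the $R'$-algebra $R' \otimes_R C$ is smooth if and only if $1 \otimes \omega = 0$ in $R' \otimes_R Q$.
\end{lemma}

\begin{proof}
Write $C = R[t]/I$ with $I = (r_1,\ldots,r_m)$, and view $r = (r_1,\ldots,r_m)$ as a vector. Let $Q$ be the quotient of $(R[t]/I^2)^m$ by the $R[t]$-submodule spanned by the vectors $r_j \, \partial r/\partial t_i$, and let $\omega$ be the class of $r$. This construction commutes with base change, so we may take $R' = R$.

By the infinitesimal criterion \cite[Tags 00TL, 00TN]{Stacks}, $C$ is smooth if and only if $R[t]/I^2 \rightarrow C$ has an $R$-algebra section. A section is given by $t_i \mapsto t_i + \delta_i$, where the $\delta_i \in I$ satisfy
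$$0 \equiv r(t+\delta) \equiv r + \sum_i \delta_i \, \frac{\partial r}{\partial t_i} \pmod{I^2}.$$
Such $\delta_i$ exist exactly when $\omega = 0$.
\end{proof}

\begin{lemma}\label{descent}
Let $\calA$ and $\calB$ be $\calO_S$-algebras, with $\calA$ pure, and put $R' = \Gamma(S,\calA)$. Suppose that there is an isomorphism of $\calA$-algebras $\calA \otimes \calB \simeq \calA \otimes_{R'} B'$, where $B'$ is a smooth $R'$-algebra. Then, after localizing, $\calB \simeq \calO_S \otimes_R C$ for a smooth $R$-algebra $C$. If $\calB$ is also pure, then $C$ can be taken faithfully flat.
\end{lemma}

\begin{proof}
{\it Finite presentation.} Identify $\calA \otimes \calB$ with $\calA \otimes_{R'} B'$, and choose finitely many generators of $B'$. After localizing, there are $x_1,\ldots,x_n \in \Gamma(S,\calB)$ such that each generator is an $R'$-linear combination of the sections $1 \otimes x_i$. Localizing again, we may lift these sections to $B'$, together with the equations which express the generators in terms of them. We obtain a surjection $R'[t] \rightarrow B'$. Its kernel $J$ is finitely generated, since $B'$ is finitely presented.

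Define $h: \calO_S[t] \rightarrow \calB$ by $t_i \mapsto x_i$. Then $\calA \otimes h$ is the base change of $R'[t] \rightarrow B'$ to $\calA$. By purity $h$ is an epimorphism, and so the kernel of $\calA \otimes h$ is the image of $\calA \otimes \ker h$. After localizing, the generators of $J$ are therefore $R'$-linear combinations of polynomials $r_1,\ldots,r_m \in R[t]$ killed by $h$. The $r_j$ vanish in $\calA \otimes_{R'} B'$, so after localizing they lie in $J$, and hence generate it. Put $C = R[t]/(r_1,\ldots,r_m)$. Then $R' \otimes_R C \simeq B'$, so the map $\calO_S \otimes_R C \rightarrow \calB$ becomes an isomorphism on tensoring with $\calA$. By purity it is an isomorphism.

{\it Smoothness.} Take $\omega \in Q$ as in Lemma \ref{linear}. Since $B'$ is smooth, $\omega$ vanishes in $R' \otimes_R Q$, hence in $\calA \otimes_R Q$, hence by purity in $\calO_S \otimes_R Q$. After localizing, $\omega = 0$ and $C$ is smooth.

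{\it Surjectivity.} Smooth maps are open, so the image of $\Spec C \rightarrow \Spec R$ is the complement of $\Spec R/K$ for some ideal $K$. This description is stable under base change. We have $C/KC = 0$, so $\calB \otimes_R R/K = 0$. If $\calB$ is pure, it follows that $\calO_S \otimes_R R/K = 0$. After localizing, $R/K = 0$ and $C$ is faithfully flat.
\end{proof}

\begin{remark}
For faithfully flat $\calA$, the smoothness of $\calB$ is obtained in \cite[\S 8]{Lurie} only Zariski-locally on $\calB$. The remark closing that section suggests that this restriction should be unnecessary even when $S$ lacks points. Lemma \ref{descent} confirms this.
\end{remark}

\section{The Proof that $T$ is Essentially Surjective}\label{secsurj}

By Lemma \ref{tame}, the following statement finishes the proof of Theorem \ref{main}.

\begin{lemma}\label{surj}
Let $(S,\calO_S)$ be local for the \'etale topology, and let $F: \QC_X \rightarrow \Mod_{\calO_S}$ be a continuous tensor functor such that $\calA = F(P)$ is pure. Then $F \simeq f^{\ast}$ for some $f \in \Hom(S,X)$.
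\end{lemma}

\begin{proof}
By \S\ref{secff}, applied to each $S_{/E}$, local solutions are related on overlaps by unique compatible isomorphisms, so they glue. We may therefore localize freely.

The functor $F$ gives a ring map $A = \Gamma(X,P) \rightarrow \Gamma(S,\calA) = R'$. Applying $F$ to (\ref{proj}) with $L = P$, we obtain an isomorphism
\begin{equation}\label{triv}
\calA \otimes F(M) \simeq \calA \otimes_A M(U)
\end{equation}
of tensor functors from $\QC_X$ to $\calA$-modules. For $M = P$ it is an isomorphism of $\calA$-algebras $\calA \otimes \calA \simeq \calA \otimes_A B$. Apply Lemma \ref{descent} with $\calB = \calA$ and $B' = R' \otimes_A B$, and then Lemma \ref{hensel}. After localizing, we get an $\calO_S$-algebra map $s: \calA \rightarrow \calO_S$. Let $u$ be the composite $A \rightarrow R' \xrightarrow{s} R$. Extending scalars along $s$ turns (\ref{triv}) into an isomorphism of tensor functors
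\[F(M) \simeq \calO_S \otimes_A M(U) = (pu)^{\ast}M. \qedhere\]
\end{proof}

\section{The Proof of Theorem \ref{gaga}}\label{secgaga}

We follow \cite[\S 10]{Lurie}, with purity in place of tameness. Two standard results are needed. First, for a proper Deligne--Mumford stack $S$ over $\C$, pullback along $\pi: S^{\an} \rightarrow S$ is an equivalence $\Coh_S \simeq \Coh_{S^{\an}}$ \cite[\S 7]{PY}. Second, a quasi-coherent sheaf on the Noetherian stack $X$ is the filtered union of its coherent subsheaves \cite[15.4]{LMB}, so that $\QC_X = \mathrm{Ind}(\Coh_X)$.

Let $Y$ be the \'etale topos of $S$ or of $S^{\an}$. It has enough points and strictly Henselian local rings, so it is local for the \'etale topology. By \S\ref{secmaps}, the maps $Y \rightarrow X$ over $\C$ are the global sections of the stack presented by the groupoid of sheaves
$$\mathcal{H}om_{\C\text{-alg}}(B,\calO_Y) \rightrightarrows \mathcal{H}om_{\C\text{-alg}}(A,\calO_Y).$$
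The same groupoid presents the algebraic maps $S \rightarrow X$ in the first case, and the analytic maps $S^{\an} \rightarrow X^{\an}$ in the second. A map is over $\C$ exactly when its pullback functor is $\C$-linear, and pullbacks preserve coherence. Theorem \ref{main} therefore embeds the source and target of $\phi$ fully faithfully in the groupoid of right exact $\C$-linear tensor functors $\Coh_X \rightarrow \Coh_S \simeq \Coh_{S^{\an}}$. Hence $\phi$ is fully faithful.

Now let $g: S^{\an} \rightarrow X$ be a map over $\C$. The corresponding functor $\Coh_X \rightarrow \Coh_S$ extends to a continuous $\C$-linear tensor functor $F: \QC_X \rightarrow \Mod_{\calO_S}$ with quasi-coherent values, and $\pi^{\ast}F \simeq g^{\ast}$. The algebra $\pi^{\ast}F(P) \simeq g^{\ast}P$ is locally a base change of $A \rightarrow B$, so its stalks are faithfully flat. At each $\C$-point $x$ of $S$, the map $\calO_{S,x} \rightarrow \calO_{S^{\an},x}$ is faithfully flat, so $F(P)_x$ is faithfully flat over $\calO_{S,x}$. Being quasi-coherent, $F(P)$ is then faithfully flat on every affine chart, and hence pure. By Lemma \ref{surj}, $F \simeq f^{\ast}$ for some $f \in \Hom_{\C}(S,X)$, and then $\phi(f) \simeq g$. \qed

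\section{The Proof that Tameness is Automatic}\label{sectame}

This section is a complement to the results above.

\begin{theorem}\label{auto}
Let $(S,\calO_S)$ be a ringed topos and $F: \QC_X \rightarrow \Mod_{\calO_S}$ any continuous tensor functor. Then $F(P)$ is pure. In particular, if $(S,\calO_S)$ is local for the \'etale topology, then $F$ is a pullback functor and is tame.
\end{theorem}

The category $\QC_X$ is Grothendieck abelian \cite[Tag 0781]{Stacks}. Choose a generator $G$ having $\calO_X$ as a direct summand, with inclusion $i: \calO_X \rightarrow G$ and projection $e: G \rightarrow \calO_X$, and put $\Lambda = \End(G)$. The Gabriel--Popescu theorem \cite{GP} states that $- \otimes_{\Lambda} G$ is exact on right $\Lambda$-modules, and that evaluation $\Hom(G,M) \otimes_{\Lambda} G \rightarrow M$ is an isomorphism for all $M$.

Let $M \mapsto [G,M]$ be the right adjoint of the continuous endofunctor $- \otimes G$ of $\QC_X$. The ring $\Lambda$ acts on $[G,M]$ on the right, and the counit $[G,M] \otimes G \rightarrow M$ is $\Lambda$-balanced. Tensor the counit with $P$. Since $[G,M](U) = \Gamma(X,[G,M] \otimes P)$, we obtain a natural map
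$$\theta_M: [G,M](U) \otimes_{\Lambda} G \rightarrow M \otimes P.$$

\begin{lemma}\label{coend}
The map $\theta_M$ is an isomorphism for every $M \in \QC_X$.
\end{lemma}

\begin{proof}
Both sides are left exact in $M$. Every sheaf $N$ embeds in $N \otimes P$, so $M$ is the kernel of a map between two sheaves which admit $P$-module structures. We may thus assume that $M$ is a $P$-module. Then so is $[G,M]$, and the counit is $P$-linear. Hence $\theta_M$ is linear over $B = \Gamma(X,P \otimes P)$. Formula (\ref{proj}), applied to these two $P$-modules, gives $B$-linear identifications
$$M \otimes P = M \otimes_A B, \qquad [G,M](U) = \Gamma(X,[G,M] \otimes_A B) = \Hom(G,M) \otimes_A B.$$
Under them, $\theta_M$ is the $B$-linear extension of the evaluation map $\Hom(G,M) \otimes_{\Lambda} G \rightarrow M$, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
Put $D = [G,\calO_X]$, and regard $e$ as a global section of $D$. By Lemma \ref{coend}, $P \simeq D(U) \otimes_{\Lambda} G$. Since $e \circ i = 1$, the unit of $P$ corresponds to $e|_U \otimes i$. For an $\calO_S$-module $\calN$ we therefore have
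$$F(P) \otimes \calN \simeq D(U) \otimes_{\Lambda} (F(G) \otimes \calN).$$
For a section $\nu$ of $\calN$, this isomorphism carries $1 \otimes \nu$ to $e|_U \otimes z$, where $z = F(i) \otimes \nu$.

Suppose that $1 \otimes \nu = 0$; we must show that $\nu = 0$. Our hypotheses pass to every $S_{/E}$, so we may assume that $\calN$ and $\nu$ are defined on all of $S$. After localizing, $e|_U \otimes z$ vanishes in $D(U) \otimes_{\Lambda} Z$, where $Z = \Gamma(S,F(G) \otimes \calN)$. This group is $(D \otimes_{\Lambda} Z)(U)$. Since $U$ covers $X$, the map
$$e \otimes z: \calO_X \rightarrow D \otimes_{\Lambda} Z$$
is zero in $\QC_X$. Applying $F$, we find that $F(e) \otimes z = 0$ in $F(D) \otimes_{\Lambda} Z$. On the other hand, $F$ carries the counit to a $\Lambda$-balanced pairing $F(D) \otimes F(G) \rightarrow \calO_S$, which induces a map $F(D) \otimes_{\Lambda} Z \rightarrow \calN$. This map sends $F(e) \otimes z$ to $F(e \circ i)\,\nu = \nu$. Hence $\nu = 0$, and $F(P)$ is pure. The last assertion follows from Lemmas \ref{surj} and \ref{tame}.
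\end{proof}

\end{document}
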